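# First-Order Coalition Logic: Completeness from a Single Saturated Set

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof that the axiomatisation of *First-Order Coalition Logic* ($\mathsf{FOCL}$) due to Catta, Galimullin and Murano is sound and strongly complete. First, one Henkin construction, with no modal step, produces a saturated set of sentences. Second, each of the four modal principles of the system is used once to show that the successors of a saturated set are already saturated. A countermodel can then be read off on the tree of decision sequences. Finally, the same model yields a characterisation of global consequence.

## 1 Introduction

*Logics for strategic reasoning* describe what agents can bring about by their choices. In *coalition logic* ($\mathsf{CL}$) [Pauly, 2002] and *alternating-time temporal logic* ($\mathsf{ATL}$) [Alur et al., 2002], quantification over choices is built into the modalities, whereas *strategy logic* ($\mathsf{SL}$) [Mogavero et al., 2010] makes it explicit. Both $\mathsf{CL}$ and $\mathsf{ATL}$ have complete axiomatisations [Pauly, 2002; Goranko and van Drimmelen, 2006]. By a recent result of Pshenitsyn [2026], not even the next-time Boolean-goal fragment of $\mathsf{SL}$ has a recursive one.

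*First-order coalition logic* ($\mathsf{FOCL}$) [Catta et al., 2025] keeps the arbitrary quantifier prefixes of $\mathsf{SL}$, but quantifies over actions. The main theorem of Catta et al. is that a finitary axiom system is sound and strongly complete for this logic. Their proof, the only one we know of, uses two Henkin constructions. The first gives an initial state. The second, which is the hard part, finds witnesses for each successor state without enlarging the language. The canonical relation is then shown to be serial and functional.

In this paper, we show that *successors need not be constructed at all*. If $\Gamma$ is a saturated set of sentences, then so is
$$\Gamma_{\vec a}=\{\varphi\mid(\!(\vec a)\!)\varphi\in\Gamma\},$$
and this takes one line for each of the principles $\mathsf{Nec}$, $\mathsf N$, $\mathsf K$ and $\mathsf B$. Hence one saturated set determines a whole model, whose frame is serial and functional by definition. The second Henkin construction disappears, together with the derived modal and quantifier laws that support it and the analysis of the canonical relation. We use no result of the original paper and no other completeness theorem.

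We prove the theorem for arbitrary sets of formulae, open or closed. As in the original proof, consequence is evaluated at a state, and a model may have more actions than the formulae name. We also give the generalisation rule its usual side condition. The printed definitions differ on these points, and read literally they make the statement false. We give the counterexamples, and we also characterise the consequence relation that is printed there.

Section 2 recalls the logic, and Section 3 proves the theorem. Section 4 relates it to the original statement, and Section 5 concludes.

## 2 Syntax and Semantics

**Definition 1 (Language).** A *signature* $\alpha=\langle n,\mathcal C,Ap\rangle$ consists of a number $n\geq1$ of agents and disjoint non-empty countable sets $\mathcal C$ of *constants* and $Ap$ of *atoms*. A *term* is a constant or a member of a fixed countably infinite set $Var$ of *variables*. Formulae over $\alpha$ are given by
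$$\varphi::=p\mid\neg\varphi\mid(\varphi\wedge\varphi)\mid(\!(\vec t\,)\!)\varphi\mid\forall x\varphi,$$
where $p\in Ap$, $x\in Var$, and $\vec t=t_1,\dots,t_n$ is a tuple of terms.

We write $\varphi\to\psi$ for $\neg(\varphi\wedge\neg\psi)$, and define $\leftrightarrow$, $\top$ and $\bot$ as usual. Only $\forall$ binds variables, and a *sentence* is a formula with no free variables. The formula $\varphi[t/x]$ results from replacing the free occurrences of $x$ in $\varphi$ by $t$. This notation presupposes that $t$ is not captured by a quantifier.

**Definition 2 (Concurrent Game Structure).** A *concurrent game structure* (CGS) for $\alpha$ is a tuple $\mathfrak G=\langle n,Ac,\mathcal D,S,R,\mathcal V\rangle$, where:

- $Ac\supseteq\mathcal C$ is a countable set of *actions*, and $\mathcal D=Ac^n$ is the set of *decisions*;
- $S$ is a non-empty set of *states*, and $\mathcal V:Ap\to\mathcal P(S)$ is a *valuation*;
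- $R\subseteq S\times\mathcal D\times S$ is *serial* and *functional*: for all $s\in S$ and $\vec a\in\mathcal D$, exactly one state $s\cdot\vec a$ satisfies $\langle s,\vec a,s\cdot\vec a\rangle\in R$.

**Definition 3 (Satisfaction).** Every action serves as a constant naming itself. For sentences with constants in $Ac$, we put
$$\begin{array}{lcl}
\mathfrak G,s\models p&\text{iff}&s\in\mathcal V(p),\\
\mathfrak G,s\models\neg\varphi&\text{iff}&\mathfrak G,s\not\models\varphi,\\
\mathfrak G,s\models\varphi\wedge\psi&\text{iff}&\mathfrak G,s\models\varphi\text{ and }\mathfrak G,s\models\psi,\\
\mathfrak G,s\models(\!(\vec a)\!)\varphi&\text{iff}&\mathfrak G,s\cdot\vec a\models\varphi,\\
\mathfrak G,s\models\forall x\varphi&\text{iff}&\mathfrak G,s\models\varphi[a/x]\text{ for all }a\in Ac.
\end{array}$$

**Definition 4 (Consequence).** Given an *assignment* $\sigma:Var\to Ac$, let $\varphi^\sigma$ be the sentence obtained from $\varphi$ by substituting $\sigma(x)$ for each free variable $x$, and let $X^\sigma=\{\chi^\sigma\mid\chi\in X\}$. For formulae over $\alpha$, we write $X\models\varphi$ if
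$$\mathfrak G,s\models X^\sigma\quad\text{implies}\quad\mathfrak G,s\models\varphi^\sigma$$
for every CGS $\mathfrak G$ for $\alpha$, every state $s$ and every assignment $\sigma$.

## 3 Proof Theory

Catta et al. follow the completeness proof for *first-order modal logic* with constant domains [Garson, 1984]. In that setting the set $\{\varphi\mid\Box\varphi\in\Gamma\}$ is usually not maximal, so it has to be extended, and the witnesses have to survive the extension. In $\mathsf{FOCL}$, axiom $\mathsf N$ makes this set maximal from the start.

The ingredients of our proof are classical, and our contribution is to show that they suffice here. Lemma 2 is the argument of Lindenbaum and Henkin [1949]. Saturated sets are essentially the first-order truth sets of Smullyan [1968]; for their use in temporal logic, see [Goldblatt, 2023]. Using the Barcan formula to carry condition (S4) below across a modality goes back to Thomason [1970]. That a self-dual 'next' operator determines the successor of a maximal consistent set is standard [Goldblatt, 1992], and Ognjanović [2001] obtains linear models from a single set in this way for an infinitary first-order temporal calculus. Trees of action sequences are familiar from the logic $\mathcal{ES}$ [Lakemeyer and Levesque, 2005].

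### 3.1 Axiomatisation of $\mathsf{FOCL}$

**Definition 5 (Axiomatisation).** The system of Catta et al. has the following axioms and rules.
$$\begin{array}{ll}
\mathsf{PC}&\text{all instances of propositional tautologies}\\
\mathsf K&\big((\!(\vec t\,)\!)\varphi\wedge(\!(\vec t\,)\!)\psi\big)\leftrightarrow(\!(\vec t\,)\!)(\varphi\wedge\psi)\\
\mathsf N&\neg(\!(\vec t\,)\!)\varphi\leftrightarrow(\!(\vec t\,)\!)\neg\varphi\\
\mathsf E&\forall x\varphi\to\varphi[t/x]\\
\mathsf B&\forall x(\!(\vec t\,)\!)\varphi\to(\!(\vec t\,)\!)\forall x\varphi,\ \text{ if $x$ is not in }\vec t\\
\mathsf{MP}&\text{from $\varphi$ and $\varphi\to\psi$, infer }\psi\\
\mathsf{Nec}&\text{from $\varphi$, infer }(\!(\vec t\,)\!)\varphi\\
\mathsf{Gen}&\text{from $\varphi\to\psi[t/x]$, infer }\varphi\to\forall x\psi
\end{array}$$
In $\mathsf{Gen}$, the term $t$ must not occur free in the conclusion, where all occurrences of constants count as free. We write $\vdash\varphi$ if $\varphi$ is derivable, and $X\vdash\varphi$ if $\vdash\bigwedge Y\to\varphi$ for some finite $Y\subseteq X$. A set $X$ is *consistent* if $X\nvdash\bot$.

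**Remark 1.** Adding constants to a signature gives no new theorems in the old language. Indeed, replace the new constants of a derivation by distinct variables that do not occur in it. These variables are never bound, so all axiom instances and rule applications remain correct.

**Lemma 1 (Soundness).** *If $X\vdash\varphi$, then $X\models\varphi$.*

The proof is an induction on derivations, given in full in the Appendix.

### 3.2 Completeness

In Definitions 6 and 7 and Lemmas 2–4, all sentences are over a fixed signature $\langle n,A,Ap\rangle$.

**Definition 6 (Saturated Set).** A set $\Gamma$ of sentences is *saturated* if the following hold for all sentences of the displayed forms:

- **(S1)** if $\vdash\varphi$, then $\varphi\in\Gamma$;
- **(S2)** $\neg\varphi\in\Gamma$ iff $\varphi\notin\Gamma$;
- **(S3)** $\varphi\wedge\psi\in\Gamma$ iff $\varphi\in\Gamma$ and $\psi\in\Gamma$;
- **(S4)** if $\varphi[a/x]\in\Gamma$ for all $a\in A$, then $\forall x\varphi\in\Gamma$.

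By (S1)–(S3), a saturated set is closed under derivable implications between sentences. In particular, axiom $\mathsf E$ gives the converse of (S4).

**Lemma 2.** *Let $X$ be a consistent set of sentences in which infinitely many constants of $A$ do not occur. Then $X$ is contained in a saturated set.*

*Proof.* Enumerate the sentences as $\theta_0,\theta_1,\dots$, and put $X_0=X$. If $X_k\vdash\theta_k$, let $X_{k+1}=X_k$. Otherwise let $X_{k+1}=X_k\cup\{\neg\theta_k'\}$, where
$$\theta_k'=\begin{cases}\psi[c/x]&\text{if }\theta_k=\forall x\psi,\\ \theta_k&\text{if $\theta_k$ has any other form,}\end{cases}$$
and $c\in A$ occurs neither in $X_k$ nor in $\theta_k$. Such a $c$ exists because $X_k\setminus X$ is finite.

Suppose that $\neg\theta_k'$ is added. Then $X_{k+1}$ is consistent, since otherwise $X_k\vdash\theta_k'$ and hence $X_k\vdash\theta_k$ (by $\mathsf{Gen}$ in the quantifier case). Moreover, $X_{k+1}\vdash\neg\theta_k$ (by $\mathsf E$ in the quantifier case).

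Let $\Gamma$ be the set of sentences derivable from $\bigcup_kX_k$. It includes $X$, is consistent and deductively closed, and contains $\theta_k$ or $\neg\theta_k$ for every $k$. This gives (S1)–(S3). For (S4), let $\theta_k=\forall x\psi\notin\Gamma$. Then $X_k\nvdash\theta_k$, so some $\neg\psi[c/x]$ was added, and $\psi[c/x]\notin\Gamma$. ∎

The next lemma is the only place in the completeness proof where the modal principles are used.

**Lemma 3 (Successor Lemma).** *If $\Gamma$ is saturated and $\vec a\in A^n$, then $\Gamma_{\vec a}=\{\varphi\mid(\!(\vec a)\!)\varphi\in\Gamma\}$ is saturated.*

*Proof.* Each condition for $\Gamma_{\vec a}$ follows from the same condition for $\Gamma$.

(S1) If $\vdash\varphi$, then $\vdash(\!(\vec a)\!)\varphi$ by $\mathsf{Nec}$, so $(\!(\vec a)\!)\varphi\in\Gamma$.

(S2) By $\mathsf N$, we have $(\!(\vec a)\!)\neg\varphi\in\Gamma$ iff $\neg(\!(\vec a)\!)\varphi\in\Gamma$ iff $(\!(\vec a)\!)\varphi\notin\Gamma$.

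(S3) By $\mathsf K$, we have $(\!(\vec a)\!)(\varphi\wedge\psi)\in\Gamma$ iff both $(\!(\vec a)\!)\varphi$ and $(\!(\vec a)\!)\psi$ are in $\Gamma$.

(S4) If $(\!(\vec a)\!)\varphi[b/x]\in\Gamma$ for all $b\in A$, then $\forall x(\!(\vec a)\!)\varphi\in\Gamma$, so $(\!(\vec a)\!)\forall x\varphi\in\Gamma$ by $\mathsf B$. ∎

**Definition 7 (Tree Model).** Let $\Gamma$ be saturated. The CGS $\mathfrak T_\Gamma$ has $A$ as its set of actions and the finite words over the alphabet $A^n$ as its states. Transitions append a letter: $w\cdot\vec a=w\vec a$. Writing $\varepsilon$ for the empty word, we put
$$\Gamma_\varepsilon=\Gamma,\qquad\Gamma_{w\vec a}=(\Gamma_w)_{\vec a},\qquad\mathcal V(p)=\{w\mid p\in\Gamma_w\}.$$

**Lemma 4 (Truth Lemma).** *For every word $w$ and sentence $\varphi$, we have $\mathfrak T_\Gamma,w\models\varphi$ iff $\varphi\in\Gamma_w$.*

*Proof.* Every $\Gamma_w$ is saturated by Lemma 3. We argue for all $w$ at once, by induction on the number of logical operators in $\varphi$. The atomic case is the definition of $\mathcal V$. The cases of $\neg$ and $\wedge$ are (S2) and (S3), and the case of $\forall$ is (S4) with its converse. Finally,
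$$\mathfrak T_\Gamma,w\models(\!(\vec a)\!)\psi\iff\mathfrak T_\Gamma,w\vec a\models\psi\iff\psi\in\Gamma_{w\vec a}\iff(\!(\vec a)\!)\psi\in\Gamma_w.\qquad∎$$

**Theorem 1.** *Let $X\cup\{\varphi\}$ be any set of formulae over $\alpha$. Then $X\vdash\varphi$ iff $X\models\varphi$.*

*Proof.* One direction is Lemma 1. For the other, let $X\nvdash\varphi$. Choose a countable set $A\supseteq\mathcal C$ with infinitely many constants that do not occur in $X\cup\{\varphi\}$. Let $\sigma$ map $Var$ injectively to such constants, leaving infinitely many of them unused.

We first note that $X^\sigma\nvdash\varphi^\sigma$, a step that is vacuous for sentences. Otherwise $\vdash(\bigwedge Y\to\varphi)^\sigma$ for some finite $Y\subseteq X$. Whenever $\vdash\chi[c/x]$ and $c$ does not occur in $\chi$, rule $\mathsf{Gen}$ with antecedent $\top$ gives $\vdash\forall x\chi$, and $\mathsf E$ gives $\vdash\chi$. Restoring the variables one at a time in this way, we get $\vdash\bigwedge Y\to\varphi$. By Remark 1, this contradicts $X\nvdash\varphi$.

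Thus $X^\sigma\cup\{\neg\varphi^\sigma\}$ is consistent, and by Lemma 2 it is contained in a saturated set $\Gamma$. By Lemma 4, $\mathfrak T_\Gamma,\varepsilon\models X^\sigma$ and $\mathfrak T_\Gamma,\varepsilon\not\models\varphi^\sigma$. Hence $X\not\models\varphi$. ∎

## 4 Relation to the Original Statement

Theorem 1 is Theorem 1 of [Catta et al., 2025], with the following four conventions made explicit. In the examples we take $n=1$, and all claims of non-derivability follow from Lemma 1.

**The rule $\mathsf{Gen}$.** The printed side condition only excludes $t$ from the antecedent $\varphi$. This would allow us to pass from the tautology $\top\to\big((\!(a)\!)p\to(\!(a)\!)p\big)$ to $\top\to\forall x\big((\!(x)\!)p\to(\!(a)\!)p\big)$, which is not valid. Soundness therefore needs $t$ to be excluded from $\forall x\psi$ as well. Completeness for our rule implies completeness for the more liberal one.

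**Signatures.** The original canonical model has more actions than $\alpha$ has constants, and Definition 2 allows this too. It cannot be avoided: if $\mathcal C=\{a\}$, then the underivable sentence $(\!(a)\!)p\to\forall x(\!(x)\!)p$ holds in every CGS with $Ac=\mathcal C$. However, if infinitely many constants of $\mathcal C$ do not occur in $X\cup\{\varphi\}$, our proof works with $A=\mathcal C$.

**Open formulae.** Catta et al. read an open formula $\chi$ as its universal closure $C(\chi)$, and mention assignments as an alternative. Under the first reading, premises must be closed before $\vdash$ is applied, because $(\!(x)\!)p\nvdash\forall x(\!(x)\!)p$. Theorem 1 covers this reading as well. It says that $\{C(\chi)\mid\chi\in X\}\vdash\varphi$ iff $C(\varphi)$ holds at every state where all these closures hold.

**Global consequence.** The original proof ends with one state that satisfies $X$ and falsifies $\varphi$, so it concerns consequence at a state. The printed definition is global. Call $\chi$ *valid in* $\mathfrak G$ if $C(\chi)$ holds at all states of $\mathfrak G$, and write $X\models_g\varphi$ if $\varphi$ is valid in every CGS for $\alpha$ in which all members of $X$ are valid. This agrees with $\models$ for $X=\emptyset$. In general it does not agree with $\vdash$, since $p\models_g(\!(a)\!)p$ while $p\nvdash(\!(a)\!)p$.

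The tree model gives the correct statement for $\models_g$. For a sentence $\theta$, let $\Box\theta=\forall x_1\cdots\forall x_n(\!(x_1,\dots,x_n)\!)\theta$, with distinct $x_i$. This says that $\theta$ holds at all successors of the current state. Put $X^\Box=\{\Box^kC(\chi)\mid\chi\in X,\ k\geq0\}$.

**Corollary 1.** *For any set $X\cup\{\varphi\}$ of formulae over $\alpha$, we have $X\models_g\varphi$ iff $X^\Box\vdash\varphi$.*

*Proof.* Let $X^\Box\vdash\varphi$, and let all members of $X$ be valid in $\mathfrak G$. Then $X^\Box$ holds at every state. By Lemma 1, so does $\varphi^\sigma$ for every $\sigma$, and hence so does $C(\varphi)$.

If $X^\Box\nvdash\varphi$, the proof of Theorem 1 gives a tree model whose root satisfies $X^\Box$ and falsifies some $\varphi^\sigma$. Every state is reached from the root in finitely many steps, so all members of $X$ are valid in this model, whereas $\varphi$ is not. ∎

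## 5 Discussion

We have split the completeness of $\mathsf{FOCL}$ into a purely first-order part, Lemma 2, and a four-line modal part, Lemma 3. The proof also shows that one frame suffices for each signature: every consistent set can be satisfied on the tree of decision sequences over countably many actions, by varying only the valuation.

The shortcut depends on determinism. Without axiom $\mathsf N$, the set $\Gamma_{\vec a}$ need not be maximal, and successors would have to be constructed again. It would be interesting to see whether the argument can be adapted to imperfect information, where deterministic actions are combined with non-deterministic epistemic relations.

## Technical Appendix

**Lemma 1 (Soundness).** *If $X\vdash\varphi$, then $X\models\varphi$.*

*Proof.* Fix a CGS $\mathfrak G$ for $\alpha$. Since $\mathsf{Gen}$ may generalise on a constant, we let constants vary along with variables. For a map $f:\mathcal C\cup Var\to Ac$, let $\theta^f$ result from simultaneously replacing each free occurrence of a term $t$ in $\theta$ by $f(t)$. Write $s,f\Vdash\theta$ for $\mathfrak G,s\models\theta^f$. This depends only on the values of $f$ at the terms free in $\theta$. The relation $\Vdash$ respects $\neg$ and $\wedge$, and by the definitions
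$$\begin{array}{lcl}
s,f\Vdash(\!(\vec t\,)\!)\theta&\text{iff}&s\cdot f(\vec t\,),f\Vdash\theta,\\
s,f\Vdash\forall x\theta&\text{iff}&s,f[x\mapsto b]\Vdash\theta\text{ for all }b\in Ac,\\
s,f\Vdash\theta[t/x]&\text{iff}&s,f[x\mapsto f(t)]\Vdash\theta.
\end{array}$$

We show by induction on derivations that every derivable formula holds for all $s$ and $f$. The cases of $\mathsf{PC}$ and $\mathsf{MP}$ are Boolean. Those of $\mathsf K$, $\mathsf N$ and $\mathsf{Nec}$ follow from the first equivalence, and that of $\mathsf E$ from the last two.

*Case* $\mathsf B$. Since $x$ is not in $\vec t$, the antecedent and the consequent both say that $s\cdot f(\vec t\,),f[x\mapsto b]\Vdash\varphi$ for all $b\in Ac$.

*Case* $\mathsf{Gen}$. Assume that $\varphi\to\psi[t/x]$ holds for all states and maps. Let $s,f\Vdash\varphi$ and $b\in Ac$, and put $g=f[t\mapsto b]$. As $t$ is not free in $\varphi$, we have $s,g\Vdash\varphi$. Hence $s,g\Vdash\psi[t/x]$, that is, $s,g[x\mapsto b]\Vdash\psi$. As $t$ is not free in $\forall x\psi$, the maps $g[x\mapsto b]$ and $f[x\mapsto b]$ agree on the terms free in $\psi$. So $s,f[x\mapsto b]\Vdash\psi$. Since $b$ was arbitrary, $s,f\Vdash\forall x\psi$.

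Finally, let $\vdash\bigwedge Y\to\varphi$ for a finite $Y\subseteq X$, and let $\mathfrak G,s\models X^\sigma$. Taking $f$ to be the identity on $\mathcal C$ and $\sigma$ on $Var$, we obtain $\mathfrak G,s\models\varphi^\sigma$. ∎
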